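\documentclass[pra,onecolumn,amsmath,amssymb,notitlepage]{revtex4-2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sm}[1]{\sigma_-^{(#1)}}
\newcommand{\spl}[1]{\sigma_+^{(#1)}}

\begin{document}

\title{Multiphoton bound states in microwave QED:\\ The waveguide-to-cavity crossover at any excitation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qubits in a waveguide with a low-frequency cutoff bind photons. With one excitation present, a device of length $L$ acts as an infinite waveguide when the bound photon does not reach its ends, and as a cavity in the opposite limit. In this paper we extend the theory of this crossover to the lowest state with any number $N$ of excitations, for any number of two-level qubits and without expanding in the qubit-photon coupling. We derive an exact multiphoton Purcell formula and prove an exponential bound on the finite-size energy shift whose prefactor depends on $N$ only through the localization length. We also obtain the energy from the Green's function of the empty waveguide, with an error that stays bounded in $N$ and $L$. It follows that both the binding energy and the localization length grow as $N^{1/3}$, so adding photons turns every finite waveguide into a cavity. The crossover occurs at $N\propto L^3$. We find the bound-state frequency and the Purcell rate throughout this crossover in closed form.
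\end{abstract}

\maketitle

\section{Introduction}

Cavity QED describes emitters coupled to one resolved mode, and waveguide QED describes emitters coupled to a one-dimensional continuum. A band edge brings the two close together, because an emitter can then hold a photon in an evanescent cloud \cite{Bykov,John}. These qubit-photon bound states have been observed with superconducting circuits \cite{Liu,Sundaresan,Kumar}. Every such device has ends and ports, so one needs to know when a theory of the infinite line applies to it.

Kumar \emph{et al.}~\cite{Kumar} answered this question for one excitation. They expressed the bound-state frequency, the Purcell rate and the exchange coupling through the Green's function of a finite rectangular waveguide, and found that the infinite limit holds when $L$ greatly exceeds the localization length. Single-excitation dressed states of a closed waveguide were also studied in Ref.~\cite{Lonigro}. Both treatments rely on the linearity of the one-excitation problem.

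A qubit can also bind several photons, and its saturation then makes the problem an interacting one. Shi \emph{et al.}~\cite{Shi} described such states by perturbation theory and a variational ansatz, which they checked against exact and numerical results up to $N=5$. Calaj\'o \emph{et al.}~\cite{Calajo} found variationally that the energy changes from linear in $N$ to proportional to $\sqrt N$ as the coupling grows, and that the localization weakens with $N$. Recent work continues to use variational and numerical methods for $N>1$ \cite{Misselwitz}. The spectral theory of the one-qubit model was studied by H\"ubner and Spohn \cite{Huebner}. General error bounds for replacing one bosonic environment by another are available for the dynamics, but they grow with time \cite{Mascherpa,Trivedi}. To our knowledge, neither the large-$N$ laws of these states nor a controlled finite-size theory for them has been given.

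In this work we supply both for the model of Ref.~\cite{Kumar}. The main results are the finite-size bound \eqref{shift_explicit}, the $N^{1/3}$ laws \eqref{E_long} and \eqref{xi_long}, the multiphoton Purcell formula \eqref{purcell}, and the crossover functions \eqref{cross_N} and \eqref{cross_G}. The first and third hold for every $N$, and the other two are asymptotically exact at large $N$.

Several tools come from elsewhere. The pull-through identity and the location of the continuum threshold are standard in the spectral theory of quantum fields \cite{DG}. Coherent-state estimates for atoms in a field go back to Hepp and Lieb \cite{Hepp}. We also need convexity of the lowest energy in $N$. For XXZ spins on finite graphs, this property was recently proved by Jiang \cite{Jiang} and by Wei \cite{Wei} with Lorentzian and stable polynomials. The version needed here is its counterpart for a photon continuum, and we derive it from the related theorem of Heilmann and Lieb \cite{HL}.

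\section{General theory of many excitations in a finite size waveguide}
\label{sec:general}

Let the waveguide occupy $I=(-L/2,L/2)$, where $L=\infty$ is allowed. The one-photon Hamiltonian of its $\mathrm{TE}_{10}$ mode is
\begin{equation}
h=\sqrt{\omega_c^2-c^2\partial_z^2},
\end{equation}
with vanishing boundary values at the ends. Its spectrum starts at $\varepsilon_1=(\omega_c^2+c^2\pi^2/L^2)^{1/2}$. With $M$ qubits of frequencies $\omega_j>0$, the Hamiltonian in the rotating wave approximation (RWA) is
\begin{equation}
H=\int_I dz\,a^\dagger(z)\,h\,a(z)+\sum_{j=1}^M\omega_j\spl j\sm j-\sum_{j=1}^M X_j,
\qquad X_j=\spl j a(u_j)+\sm j a^\dagger(u_j).
\label{H}
\end{equation}
Here $a(u)=\int dz\,u(z)a(z)$, and the minus sign is a choice of phase. The contact profiles $u_j\ge0$ are square integrable and have compact support in $I$, with $\lambda_j=\int u_j\,dz>0$. The ports $s=\mathrm{L},\mathrm{R}$ are Markovian reservoirs in the vacuum state. They act through Lindblad operators $a(v_s)$, with profiles $v_s\ge0$ of the same kind, and we return to them in Sec.~\ref{sec:purcell}.

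This is the model of Ref.~\cite{Kumar} with a mode-independent dipole moment and no nonradiative loss. In the notation used there, $\lambda_j=g_j\sqrt L$ and $\int v_s\,dz=\sqrt{2\Gamma_sL}$. We keep the contacts finite because a point contact gives a logarithmically divergent level shift. When we compare different lengths, the $u_j$ are held fixed.

For $\omega<\varepsilon_1$ we define
\begin{equation}
R_\omega=(h-\omega)^{-1}=\int_0^\infty d\tau\,e^{\tau\omega}e^{-\tau h},
\qquad U=\sum_ju_j,\qquad S(\omega)=\ip{U}{R_\omega U}.
\label{S}
\end{equation}
Thus $-R_\omega$ is the Green's function of the empty waveguide, and $-S$ is the sum of all entries of the qubits' self-energy matrix. The kernel of $e^{-\tau h}$ is positive (Appendix~\ref{app:kernel}). Matrix elements of $R_\omega$ and $R_\omega^2$ between nonnegative functions are therefore nonnegative, increasing and convex in $\omega$. Moreover, $S(\omega)\to\infty$ as $\omega\uparrow\varepsilon_1$.

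The Hamiltonian conserves the number $\hat N$ of photons plus excited qubits. Let $H_N$ be its restriction to $\hat N=N$ and let $E_N$ be the bottom of the spectrum of $H_N$, so that $E_0=0$. We set
\begin{equation}
\mu_N=E_N-E_{N-1},\qquad F(\mu)=\min_{N\ge0}\,(E_N-\mu N)\quad(\mu<\varepsilon_1).
\end{equation}
The frequency $\mu_1$ is that of the usual bound state. The minimum exists because
\begin{equation}
X_j^2=a^\dagger(u_j)a(u_j)+\|u_j\|^2\spl j\sm j\le\|u_j\|^2\hat N,
\label{X2}
\end{equation}
which gives $E_N\ge\varepsilon_1(N-M)-\sqrt N\sum_j\|u_j\|$.

\subsection{Calculating the photon cloud}

For all parameters of the model, the transition frequencies form an ordered ladder,
\begin{equation}
\mu_1\le\mu_2\le\mu_3\le\dots,\qquad \mu_N<\varepsilon_1\ \text{ for every }N.
\label{ladder}
\end{equation}
This is proved in Appendix~\ref{app:convex}. Appendix~\ref{app:exist} then shows that each $E_N$ is an isolated simple eigenvalue, also for $L=\infty$, with a positive normalized wavefunction $\Psi_N$.

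Regard $A(z)=a(z)\Psi_N$ as a function with values in the sector of $N-1$ excitations. Its squared norm $\|A\|^2$ is the mean photon number. Commuting $a(z)$ through $H$ gives the pull-through identity
\begin{equation}
(h-\hat\omega)A=\sum_ju_j\otimes\sm j\Psi_N,\qquad \hat\omega=E_N-H_{N-1}.
\label{pull}
\end{equation}
The operator $\hat\omega$ is the frequency of the removed photon. Since $\hat\omega\le\mu_N<\varepsilon_1$, Eq.~\eqref{pull} can be inverted:
\begin{equation}
A=\sum_j\int_0^\infty d\tau\,e^{-\tau h}u_j\otimes e^{\tau\hat\omega}\sm j\Psi_N,
\qquad
a(v)\Psi_N=\sum_j\ip{v}{R_{\hat\omega}u_j}\,\sm j\Psi_N .
\label{cloud}
\end{equation}
In the second formula, the scalar function $\ip{v}{R_\omega u_j}$ is evaluated at the operator $\hat\omega$. The empty waveguide thus determines the spatial form of the cloud at every $N$.

Let $\zeta_j=\ip{\Psi_{N-1}}{\sm j\Psi_N}$, which is strictly positive because both wavefunctions are. For every $v\ge0$ we have
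\begin{equation}
\sum_j\zeta_j\ip{v}{R_{\mu_N}u_j}\le\|a(v)\Psi_N\|\le\ip{v}{R_{\mu_N}U}.
\label{sandwich}
\end{equation}
The lower bound is the projection of Eq.~\eqref{cloud} on $\Psi_{N-1}$. The upper bound follows from monotonicity in $\omega$ and $\|\sm j\Psi_N\|\le1$. The same two facts give
\begin{equation}
N-M\le\|A\|^2=\sum_{i,j}\big\langle\sm i\Psi_N,\ip{u_i}{R_{\hat\omega}^2u_j}\,\sm j\Psi_N\big\rangle\le S'(\mu_N).
\label{sumrule}
\end{equation}

\subsection{Calculating the energy}

Put $\Delta_j=\omega_j-\mu$ and $B=\sum_j(\|u_j\|+|\Delta_j|/2)$. For every $\mu<\varepsilon_1$,
\begin{equation}
-B\le F(\mu)+\tfrac14S(\mu)-\tfrac12\sum_j\Delta_j\le0 .
\label{Fbound}
\end{equation}
The error $B$ does not depend on $L$ or on the qubit positions. It remains bounded as $\mu\uparrow\varepsilon_1$, where $S$ diverges.

To prove this, note that $F(\mu)$ is the bottom of the spectrum of $H-\mu\hat N$. Take a coherent field of amplitude $R_\mu U/2$, and put each qubit in $(|g\rangle+|e\rangle)/\sqrt2$. The field term contributes $S/4$, the interaction $-S/2$, and the qubits $\sum_j\Delta_j/2$. This is the upper bound.

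For the lower bound, let $\Psi$ be any normalized state of finite energy, $A(z)=a(z)\Psi$, and $K=h-\mu$. Equation~\eqref{X2} implies $\langle X_j\rangle\le\|X_j\Psi\|\le\|a(u_j)\Psi\|+\|u_j\|$. Choose unit vectors $e_j$ with $a(u_j)\Psi=\|a(u_j)\Psi\|e_j$, and set $\Xi=\frac12\sum_jR_\mu u_j\otimes e_j$. Then
\[
\sum_j\|a(u_j)\Psi\|=2\,\mathrm{Re}\ip{K\Xi}{A},\qquad
\ip{\Xi}{K\Xi}=\tfrac14\sum_{i,j}\ip{u_i}{R_\mu u_j}\,\mathrm{Re}\ip{e_i}{e_j}.
\]
We use $\Delta_j\spl j\sm j\ge(\Delta_j-|\Delta_j|)/2$ and complete the square:
\begin{align}
\langle H-\mu\hat N\rangle&\ge-\tfrac14S(\mu)+\tfrac12\sum_j\Delta_j-B+\mathcal D,\nonumber\\
\mathcal D&=\|K^{1/2}(A-\Xi)\|^2+\tfrac14\sum_{i,j}\ip{u_i}{R_\mu u_j}\big(1-\mathrm{Re}\ip{e_i}{e_j}\big).
\label{defect}
\end{align}
Every term of $\mathcal D$ is nonnegative, which proves Eq.~\eqref{Fbound}.

By Eq.~\eqref{ladder}, the sector $N$ attains the minimum in $F(\mu)$ whenever $\mu_N\le\mu\le\mu_{N+1}$. No sector is skipped, so
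\begin{equation}
E_N=\max_{\mu<\varepsilon_1}\,[\mu N+F(\mu)],
\label{legendre}
\end{equation}
and the maximum is attained at $\mu_N$. Comparing Eqs.~\eqref{Fbound} and \eqref{defect} also gives
\begin{equation}
\mathcal D\le B\qquad\text{for }\Psi=\Psi_N,\ \mu=\mu_N .
\label{stability}
\end{equation}

\subsection{Calculating the finite-size shift}

We now label quantities by the length of the waveguide. For every $\mu<\omega_c$,
\begin{equation}
0\le F^L(\mu)-F^\infty(\mu)\le S^\infty(\mu)-S^L(\mu).
\label{Fshift}
\end{equation}
The first inequality follows from $E_N^L\ge E_N^\infty$ (Appendix~\ref{app:kernel}). The second is proved in Appendix~\ref{app:shift} by transferring the qubits continuously from an infinite waveguide to a finite one.

Suppose that $\mu=\mu_N^L$ lies below the cutoff. For $k=N$ and $k=N-1$ we have $E_k^L-\mu k=F^L(\mu)$ and $E_k^\infty-\mu k\ge F^\infty(\mu)$. Hence
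\begin{equation}
0\le E_k^L-E_k^\infty\le S^\infty(\mu_N^L)-S^L(\mu_N^L),\qquad k=N-1,\,N .
\label{Eshift}
\end{equation}
The right-hand side therefore also bounds $|\mu_N^L-\mu_N^\infty|$. The shift of the whole $N$-excitation state is at most the change of a one-photon self-energy.

\section{Multiphoton bound states in a rectangular waveguide}

We now evaluate these expressions. We assume $\mu_1^\infty>0$, which only excludes couplings far outside the range of the RWA. All $\mu_N^L$ are then positive, so Eq.~\eqref{legendre} may be restricted to $0\le\mu<\varepsilon_1$, where $B$ and $\Delta_j$ are bounded. We use the abbreviations
\begin{equation}
\lambda=\sum_j\lambda_j,\quad \gamma=\frac{\lambda^2}{c},\quad m=\frac{\omega_c}{c^2},\quad
\xi(\omega)=\frac{c}{\sqrt{\omega_c^2-\omega^2}},\quad
\xi_0=(\lambda m)^{-2/3}=\frac{c}{(\gamma\omega_c^2)^{1/3}},
\end{equation}
and write $\xi_N=\xi(\mu_N)$ for $N\ge1$. Constants implied by $O(\cdot)$ may depend on the qubit frequencies and contact profiles.

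\subsection{Calculating the limiting regimes}

For $0\le\omega<\varepsilon_1$ we split $R_\omega=2\omega(h^2-\omega^2)^{-1}+(h+\omega)^{-1}$. These are the pole and branch-cut terms of Ref.~\cite{Kumar}. The first term has the kernel
\begin{equation}
\frac{2\omega\xi}{c^2}\,
\frac{\sinh[(L/2-z_>)/\xi]\,\sinh[(L/2+z_<)/\xi]}{\sinh(L/\xi)},
\label{pole}
\end{equation}
where $z_>$ and $z_<$ are the larger and smaller of the two coordinates, and $\xi=\xi(\omega)$ is imaginary above the cutoff. The second term has operator norm at most $1/\omega_c$, and we bound it rather than drop it. On the infinite line, the full kernel at distances $d\ge c/\omega_c$ obeys (Appendix~\ref{app:kernel})
\begin{equation}
\frac{\omega\xi}{c^2}\,e^{-d/\xi}\le R^\infty_\omega(d)\le2m\xi\,e^{-d/\xi}.
\label{tail}
\end{equation}

\subsubsection{Long waveguide limit}

By Eqs.~\eqref{sandwich} and \eqref{tail}, the field amplitude of $\Psi_N$ on the infinite line decays with exactly the length $\xi_N$. By Eq.~\eqref{ladder}, this length never decreases with $N$.

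Consider a finite device with $\mu_N^L<\omega_c$, and let $\ell\ge c/\omega_c$ be the distance from the qubit contacts to the nearer end. Equations~\eqref{Eshift}, \eqref{tail} and \eqref{images} give
\begin{equation}
0\le E_N^L-E_N^\infty\le4\gamma\,\frac{\omega_c\xi_N}{c}\,e^{-2\ell/\xi_N},
\qquad \xi_N=\xi(\mu_N^L).
\label{shift_explicit}
\end{equation}
This turns the criterion of Ref.~\cite{Kumar} into an explicit error bound for all $N$ and $M$. It involves only $\gamma$, the geometry, and a transition frequency of the finite device itself.

It remains to find how $\xi_N$ grows. Let $\varepsilon_k^2=\omega_c^2+c^2k^2$ and $0\le\omega<\omega_c$. The Fourier transform of $U$ is bounded by $\lambda$, and $(\varepsilon_k+\omega)^2\le2(\varepsilon_k^2-\omega^2)+4\omega^2$. On the infinite line, therefore,
\[
S'(\omega)\le\lambda^2\int\frac{dk}{2\pi}\left[\frac{2}{c^2(k^2+\xi^{-2})}+\frac{4\omega^2}{c^4(k^2+\xi^{-2})^2}\right]=\lambda^2m^2\xi^3 .
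\]
By Eq.~\eqref{images}, $S'$ is no larger for finite $L$. Whenever $\mu_N<\omega_c$ and $N>M$, Eq.~\eqref{sumrule} thus yields
\begin{equation}
\xi_N\ge\xi_0\,(N-M)^{1/3}.
\label{xi_lower}
\end{equation}
The qubit frequencies do not appear here. Tuning the qubits deep into the stopband cannot confine the cloud more tightly than this.

The exponent $1/3$ is exact. On the infinite line the kernel \eqref{pole} becomes $\omega\xi c^{-2}e^{-|z-z'|/\xi}$. Both $(\omega_c-\omega)\xi$ and $\xi(1-e^{-|z-z'|/\xi})$ are bounded on the contacts, so $S(\omega)=\lambda^2m\xi+O(1)$ uniformly for $0\le\omega<\omega_c$. Furthermore $\omega\le\omega_c-1/(2m\xi^2)$, with equality up to $O(\xi^{-4})$. Equations~\eqref{Fbound} and \eqref{legendre} then give
\begin{equation}
E_N^\infty=N\omega_c-\min_{\xi>0}\left[\frac{N}{2m\xi^2}+\frac{\lambda^2m\xi}{4}\right]+O(1)
=N\omega_c-\frac38\,(4\gamma^2\omega_cN)^{1/3}+O(1).
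\label{E_long}
\end{equation}
The minimum lies at $\xi=\xi_0(4N)^{1/3}$, where the neglected term $O(N\xi^{-4})$ tends to zero.

Convexity allows us to differentiate this expansion. Equation~\eqref{ladder} gives
\[
\frac{E_N-E_{N-n}}{n}\le\mu_N\le\frac{E_{N+n}-E_N}{n}.
\]
With $n=\lfloor N^{5/6}\rfloor$ we obtain $\omega_c-\mu_N^\infty=\frac18(4\gamma^2\omega_c)^{1/3}N^{-2/3}+O(N^{-5/6})$, that is,
\begin{equation}
\xi_N=\xi_0\,(4N)^{1/3}\big[1+O(N^{-1/6})\big].
\label{xi_long}
\end{equation}
At fixed coupling, the binding energy on the infinite line therefore grows more slowly than the Jaynes-Cummings value $\sqrt N$. The reason is that the cloud expands as it fills.

\subsubsection{Short waveguide limit}

Now fix $L<\infty$. Let $f_1(z)=\sqrt{2/L}\cos(\pi z/L)$ be the fundamental mode and $\tilde g=\ip{f_1}{U}$. The mode expansion gives $S(\omega)=\tilde g^2/(\varepsilon_1-\omega)+O(1)$. Equations~\eqref{Fbound} and \eqref{legendre} then yield
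\begin{equation}
E_N^L=N\varepsilon_1-\tilde g\sqrt N+O(1),
\end{equation}
with a remainder that depends on $L$. This is the Jaynes-Cummings ladder. Every finite waveguide reaches it at large enough $N$.

\subsection{Crossover at large excitation number}
\label{sec:cross}

Keep the qubit contacts at fixed positions relative to the center, and let $N,L\to\infty$ with $N\xi_0^3/L^3\to\rho\in(0,\infty)$. Define $y(\omega)=2mL^2(\omega_c-\omega)$. We claim that $y(\mu_N)\to x^2$, where $x^2\in(-\pi^2,\infty)$ is the unique solution of
\begin{equation}
\rho=\frac{\sinh x-x}{4x^3(1+\cosh x)} .
\label{cross_N}
\end{equation}
Below the cutoff, $x$ is real and equals $\lim L/\xi_N$. Above the cutoff it is imaginary.

To see this, fix $y>-\pi^2$. Equation~\eqref{pole} gives
\begin{equation}
\frac{\ip{u_i}{R_\omega u_j}}{L}\to\lambda_i\lambda_j\,m\,q(y),\qquad
q(y)=\frac{\tanh(\sqrt y/2)}{\sqrt y}=\sum_{l=1,3,\dots}\frac{4}{y+l^2\pi^2}.
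\label{q}
\end{equation}
By Eq.~\eqref{Fbound}, the concave functions $F^L/L$ of $y$ converge to $-\lambda^2mq(y)/4$. Their one-sided slopes then converge to the slope of this differentiable limit \cite{Rockafellar}. At $y(\mu_N)$, the function $F^L/L$ has a supporting line of slope $N/(2mL^3)$. Since $-q'$ decreases strictly from $\infty$ to $0$, the point $y(\mu_N)$ must converge to the unique solution of $\rho=-q'(y)/2$. Written in terms of $x$, this is Eq.~\eqref{cross_N}.

For $\rho\to0$, Eq.~\eqref{cross_N} reduces to $\rho\approx1/(4x^3)$, in agreement with Eq.~\eqref{xi_long}. For $\rho\to\infty$ we have $x\to i\pi$, which is the cavity limit. At $x=0$ the right-hand side equals $1/48$. The transition frequency therefore leaves the stopband at
\begin{equation}
N_*=\frac{\gamma\omega_c^2L^3}{48c^3}\,[1+o(1)].
\label{Nstar}
\end{equation}

\subsection{Two qubits --- one photon cloud}

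Equation~\eqref{Fbound} is uniform in the qubit positions, so it also gives the interaction at large separation. Take two identical qubits a distance $d$ apart on the infinite line. The estimates used for Eq.~\eqref{E_long} give $S=2\lambda_1^2m\xi(1+e^{-d/\xi})+O(1)$ uniformly in $d$, and hence
\begin{equation}
E_N(d)=N\omega_c-\min_{\xi>0}\left[\frac{N}{2m\xi^2}+\frac{\lambda_1^2m\xi}{2}\big(1+e^{-d/\xi}\big)\right]+O(1).
\end{equation}
The minimizing $\xi$ is of order $N^{1/3}$ for every $d$, so the remainder is again uniform. The dependence on $d$ generalizes the exchange energy of the symmetric single-excitation state. Both its range and its strength grow as $N^{1/3}$. To leading order, bringing the qubits together from infinity lowers the energy by $\frac38(16^{1/3}-4^{1/3})(4\gamma_1^2\omega_cN)^{1/3}$, where $\gamma_1=\lambda_1^2/c$.

\section{Multiphoton Purcell effect}
\label{sec:purcell}

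We now attach the ports. A state prepared with $N$ excitations evolves within its sector under $H_N-iW$, where $W=\frac12\sum_sa^\dagger(v_s)a(v_s)$. The rate $\Gamma_N=2\ip{\Psi_N}{W\Psi_N}$ is the exact initial emission rate of $\Psi_N$. To first order in $W$, which is the order used for the Purcell formula in Ref.~\cite{Kumar}, it is also the width of the level. Equation~\eqref{cloud} gives
\begin{equation}
\Gamma_N=\sum_s\Big\|\sum_j\ip{v_s}{R_{\hat\omega}u_j}\,\sm j\Psi_N\Big\|^2 .
\label{purcell}
\end{equation}
By Eq.~\eqref{sandwich}, for every $N$ and $L$,
\begin{equation}
\sum_s\Big(\sum_j\zeta_j\ip{v_s}{R_{\mu_N}u_j}\Big)^2\le\Gamma_N\le\sum_s\ip{v_s}{R_{\mu_N}U}^2 .
\label{purcell_bounds}
\end{equation}
For $N=1$ the lower bound is an equality. With one qubit it is then the formula of Ref.~\cite{Kumar}, and $\zeta_1^2$ is the quasiparticle weight.

The same rate guarantees a lifetime when the ports are strongly coupled. Let $\chi(t)=e^{-it(H_N-E_N-iW)}\Psi_N-\Psi_N$. Then
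\[
\frac{d}{dt}\|\chi\|^2=-2\ip{\chi}{W\chi}-2\,\mathrm{Re}\ip{\chi}{W\Psi_N}\le\tfrac12\ip{\Psi_N}{W\Psi_N}=\tfrac14\Gamma_N .
\]
For any port strength, the probability $|1+\ip{\Psi_N}{\chi}|^2$ of still finding $\Psi_N$ is therefore at least $1-\sqrt{\Gamma_Nt}$.

Equation~\eqref{purcell} simplifies in two limits. In both, the qubits stay fixed relative to the center, and each port profile stays fixed relative to its end of the waveguide.

First let $L\to\infty$ at fixed $N$. Decay into excited states of $H_{N-1}$ releases a photon of lower frequency, which is attenuated more strongly on its way to the port. Appendix~\ref{app:fixed} shows that the ratio of $\Gamma_N$ to the lower bound in Eq.~\eqref{purcell_bounds} tends to one, and that $\Gamma_Ne^{L/\xi_N}$ stays between two positive constants.

Next take the limit of Sec.~\ref{sec:cross}. Let $\kappa=\sum_s\ip{f_1}{v_s}^2$ be the decay rate of the empty fundamental mode. Appendix~\ref{app:scaling} proves that
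\begin{equation}
\frac{\Gamma_N}{N\kappa}\to\frac{x^3}{\pi^2(\sinh x-x)},
\label{cross_G}
\end{equation}
with $x$ determined by Eq.~\eqref{cross_N}. Equivalently, $\Gamma_N$ approaches one quarter of the upper bound in Eq.~\eqref{purcell_bounds}. The factor $1/4$ can be read as the squared dipole amplitude of a saturated two-level system.

The right-hand side of Eq.~\eqref{cross_G} equals $1$ in the cavity limit $x=i\pi$, where each photon leaks at the rate $\kappa$. It equals $6/\pi^2$ at $N=N_*$, and it falls as $2x^3e^{-x}/\pi^2$ in the waveguide limit. The curve given by Eqs.~\eqref{cross_N} and \eqref{cross_G} does not depend on the qubit frequencies or on the shapes of the contacts. The number of qubits enters only through $\xi_0$.

\section{Summary and conclusions}

We have extended the finite-size theory of qubit-photon bound states from one excitation to the lowest state of every excitation sector. Although the problem is interacting, the Green's function of the empty waveguide still controls the photon cloud, the energy, the finite-size shift and the radiative decay. The infinite limit holds, with the explicit error \eqref{shift_explicit}, when the ends are many lengths $\xi_N$ away. Because $\xi_N$ grows as $N^{1/3}$, whether a device acts as a waveguide or as a cavity depends on how many photons it holds. Equations~\eqref{cross_N} and \eqref{cross_G} describe the passage between the two regimes.

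Section~\ref{sec:general} uses only the positivity of the photon propagator, its monotonicity in $L$, and the divergence of $S$ at the bottom of the band. Its results therefore also hold below the band of a one-dimensional coupled-cavity array.

All statements concern the Hamiltonian \eqref{H}. The large-$N$ formulas become accurate when the binding energy is much larger than $B$. Applying them to a device also requires the local Rabi frequency to remain small compared with $\omega_c$ and with the qubit anharmonicity, which is restrictive for transmons. We have not treated the higher states of each sector or the transmission under a strong drive, and we have made no comparison with measurements.

\appendix

\section{Kernel estimates}
\label{app:kernel}

We use the two standard identities
\[
e^{-\tau h}=\int_0^\infty dt\,\frac{\tau e^{-\tau^2/4t}}{2\sqrt\pi\,t^{3/2}}\,e^{-th^2},
\qquad
h=\frac2\pi\int_0^\infty dt\,\big[1-t^2(h^2+t^2)^{-1}\big].
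\]
The kernel $p$ of $e^{-th^2}$ is a heat kernel. By the maximum principle,
\begin{equation}
p^L(z,z')>0,\qquad 0\le p^\infty(z-z')-p^L(z,z')\le p^\infty(L+z+z')+p^\infty(L-z-z').
\label{images}
\end{equation}
These inequalities are preserved by integration against a positive weight. They therefore hold for the kernel of $e^{-\tau h}$, and for those of $R_\omega$ and $R_\omega^2$ when $\omega<\omega_c$.

For $f$ supported in $I$, imposing the boundary conditions lowers $\ip{f}{(h^2+t^2)^{-1}f}$, by the variational formula for the inverse of a positive operator. The second identity gives $\ip{f}{h^Lf}\ge\ip{f}{h^\infty f}$. Hence
\begin{equation}
\ip{\Psi}{H^L_N\Psi}\ge\ip{\Psi}{H_N^\infty\Psi}
\label{forms}
\end{equation}
for wavefunctions extended by zero outside $I$. In particular, $E_N^L\ge E_N^\infty$.

For $\omega\ge0$, the kernel of $(h+\omega)^{-1}=\int_0^\infty d\tau\,e^{-\tau\omega}e^{-\tau h}$ is positive. It is bounded by the infinite-line kernel of $h^{-1}$, which is the Bessel function $K_0(\omega_cd/c)/(\pi c)$. For $d\ge c/\omega_c$ this is at most $e^{-\omega_cd/c}/c$. Below the cutoff $\xi\ge c/\omega_c$, so the last expression is at most $m\xi e^{-d/\xi}$. Adding the pole term proves Eq.~\eqref{tail}.

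Finally, $S$ diverges at $\varepsilon_1$. For finite $L$ this holds because $\ip{f_1}{U}>0$, and for $L=\infty$ because the pole term grows as $\xi$.

\section{Proof of the ordering \eqref{ladder}}
\label{app:convex}

View an excitation as a boson on $Y=I\sqcup\{1,\dots,M\}$ with one-particle Hamiltonian $H_1$. Let $P$ be multiplication by the indicator that no two of $N$ bosons occupy the same qubit. Then $H_N=P\sum_{i=1}^NH_1^{(i)}P$ on symmetric functions in the range of $P$.

Expanding $e^{-\beta H_N}$ in powers of the bounded interaction $\sum_jX_j$ gives only positivity-preserving terms. Any two configurations are connected by emitting all qubit excitations, propagating the photons and reabsorbing some of them. Thus $e^{-\beta H_N}$ maps nonzero nonnegative functions to strictly positive ones.

Choose $\varphi\in L^2(Y)$ with $\varphi>0$, put $T=e^{-\beta H_1/n}$, and define
\[
\mathcal Z_N=\frac1{N!}\ip{P\varphi^{\otimes N}}{(PT^{\otimes N}P)^nP\varphi^{\otimes N}},\qquad \mathcal Z_0=1 .
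\]
We first show that $\mathcal Z_N^2\ge\mathcal Z_{N-1}\mathcal Z_{N+1}$.

For each particle and each time step $k=0,\dots,n$, insert $1=Q+\sum_j|j\rangle\langle j|$, where $Q$ projects on $I$. Call the pair $(j,k)$ a slot. Each particle visits a possibly empty chain of slots $r_1,\dots,r_l$ at increasing times. The empty chain has weight $w_0=\ip{\varphi}{Q(TQ)^n\varphi}$. Because $|j\rangle\langle j|$ has rank one, the weight of a nonempty chain factorizes as
\[
\alpha(r_1)\,w(r_1,r_2)\cdots w(r_{l-1},r_l)\,\bar\alpha(r_l).
\]
The factors are the positive numbers
\[
\alpha(j,k)=\langle j|(TQ)^k|\varphi\rangle,\quad
w\big((j,k),(j',k')\big)=\langle j'|T(QT)^{k'-k-1}|j\rangle,\quad
\bar\alpha(j,k)=\langle\varphi|(QT)^{n-k}|j\rangle .
\]
The projectors $P$ require the chains of different particles to be disjoint. Summing over particle labels gives
\[
\sum_N\mathcal Z_N\eta^N=e^{w_0\eta}\,\mathcal P(\eta),
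\]
where the polynomial $\mathcal P$ is the weighted sum over sets of disjoint nonempty chains, with one factor $\eta$ per chain.

Now build a graph with two vertices $r^{\rm in}$ and $r^{\rm out}$ for each slot $r$. Join $r^{\rm in}$ to $r^{\rm out}$ by an edge of weight $1$. Whenever $r'$ is later than $r$, join $r^{\rm out}$ to $r'^{\,\rm in}$ by an edge of weight $w(r,r')$. Matchings of this graph correspond one to one to sets of disjoint chains. An edge of the first kind marks an unused slot, and an edge of the second kind is a link. An uncovered in-vertex starts a chain, and an uncovered out-vertex ends one.

The Heilmann-Lieb theorem \cite{HL} states that, for a finite graph with edge weights $w_e\ge0$,
\[
\sum_{\text{matchings }\mathcal M}\ \prod_{e\in\mathcal M}w_e\prod_{b\text{ uncovered}}t_b\ne0
\qquad\text{if }\mathrm{Re}\,t_b>0\text{ for all vertices }b.
\]
Take $t_{r^{\rm in}}=\sqrt\eta\,\alpha(r)$ and $t_{r^{\rm out}}=\sqrt\eta\,\bar\alpha(r)$. The sum is then $\mathcal P(\eta)$, which consequently has no zeros outside $(-\infty,0]$. So $(1+w_0\eta/k)^k\mathcal P(\eta)$ has only real zeros for every $k$, and its coefficients are log-concave by Newton's inequalities. Letting $k\to\infty$ gives $\mathcal Z_N^2\ge\mathcal Z_{N-1}\mathcal Z_{N+1}$.

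The projector $P$ commutes with the uncoupled part of $\sum_iH_1^{(i)}$, and the remaining part is bounded. Chernoff's product formula \cite{Chernoff} therefore gives $N!\,\mathcal Z_N\to\ip{\Phi}{e^{-\beta H_N}\Phi}$ as $n\to\infty$, where $\Phi=P\varphi^{\otimes N}$.

Next, $-\beta^{-1}\ln\ip{\Phi}{e^{-\beta H_N}\Phi}\to E_N$ as $\beta\to\infty$. Indeed, the functions with $|f|\le C\Phi$ for some $C$ are dense, and they satisfy $\ip{f}{e^{-\beta H_N}f}\le C^2\ip{\Phi}{e^{-\beta H_N}\Phi}$. Hence $H_N$ has no spectrum below the spectral support of $\Phi$. The factorials drop out in this limit, and we obtain $2E_N\le E_{N-1}+E_{N+1}$, which is $\mu_N\le\mu_{N+1}$.

Suppose finally that $\mu_N\ge\varepsilon_1$ for some $N$. The same then holds for all larger $N$, so only the sectors below $N$ can attain $F(\mu)$ for $\mu<\varepsilon_1$. Thus $F$ stays bounded as $\mu\uparrow\varepsilon_1$. This contradicts the divergence of $S$ and the upper bound in Eq.~\eqref{Fbound}, whose proof used only a trial state.

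\section{Existence of the bound states}
\label{app:exist}

We show that $H_N$ has no essential spectrum below $E_{N-1}+\varepsilon_1$. Suppose that $E$ is such a point. There are then unit vectors $\Phi_k$ converging weakly to zero with $\|(H_N-E)\Phi_k\|\to0$. The map $\Phi_k\mapsto A_k=a(\cdot)\Phi_k$ is bounded on the sector. So the first formula in Eq.~\eqref{cloud} holds for $A_k$, with $E$ in place of $E_N$, up to an error that tends to zero. For any finite-rank projector $\Pi$ on the one-photon space,
\[
\limsup_k\|(1-\Pi)A_k\|\le\sum_j\int_0^\infty d\tau\,e^{\tau(E-E_{N-1})}\|(1-\Pi)e^{-\tau h}u_j\|.
\]
By dominated convergence, we can choose $\Pi$ so that the right-hand side is less than $1/2$.

The quantity $\|(1-\Pi)A_k\|^2$ is the mean number of photons outside the range of $\Pi$, so it bounds the probability that there is any such photon. For large $k$, the vector $\Phi_k$ thus has weight at least $3/4$ in a fixed finite-dimensional subspace. This contradicts weak convergence to zero.

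It follows that $E_N$ is an isolated eigenvalue whenever $\mu_N<\varepsilon_1$. This part of the argument applies to any self-adjoint $h\ge\varepsilon_1$. For the waveguide, $e^{-\beta H_N}$ improves positivity by Appendix~\ref{app:convex}. The Perron-Frobenius theorem \cite{RS} then shows that the eigenvalue is simple and that its eigenfunction is strictly positive.

\section{Derivation of the bound \eqref{Fshift}}
\label{app:shift}

Couple the qubits to both waveguides at once, with
\[
\tilde h=h^\infty\oplus h^L,\qquad u_j(\theta)=\sqrt{1-\theta}\,u_j\oplus\sqrt\theta\,u_j,\qquad0\le\theta\le1 .
\]
Fix $\mu<\omega_c$ and let $F_\theta$ be the corresponding value of $F(\mu)$. A photon in a decoupled waveguide costs at least $\omega_c-\mu>0$, so $F_0=F^\infty(\mu)$ and $F_1=F^L(\mu)$. By Eq.~\eqref{X2}, only finitely many sectors can attain the minimum, uniformly in $\theta$. Hence $F_\theta$ is continuous.

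Take $0<\theta<1$ and a minimizing $N$. If $N=0$, the upper right derivative of $F_\theta$ is at most zero, because $F\le0$ always. Otherwise $\mu_N\le\mu<\omega_c$ by minimality, and a ground state $\Psi$ exists by Appendix~\ref{app:exist}. Using $\Psi$ as a trial state at nearby $\theta$, we bound the upper right derivative by
\[
\ip{\Psi}{\partial_\theta H\,\Psi}=-2\,\mathrm{Re}\sum_i\ip{\sm i\Psi}{a(\partial_\theta u_i)\Psi}.
\]
Define $D_{ij}(\tau)=\ip{u_i}{e^{-\tau h^\infty}u_j}-\ip{u_i}{e^{-\tau h^L}u_j}$, which is nonnegative by Eq.~\eqref{images}. Direct differentiation gives $\ip{\partial_\theta u_i(\theta)}{e^{-\tau\tilde h}u_j(\theta)}=-D_{ij}(\tau)/2$. Inserting Eq.~\eqref{cloud}, we find
\[
\ip{\Psi}{\partial_\theta H\,\Psi}
=\sum_{i,j}\int_0^\infty d\tau\,D_{ij}(\tau)\,\mathrm{Re}\ip{\sm i\Psi}{e^{\tau\hat\omega}\sm j\Psi}
\le\sum_{i,j}\int_0^\infty d\tau\,D_{ij}(\tau)\,e^{\tau\mu}
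=S^\infty(\mu)-S^L(\mu).
\]
Thus $F_\theta$ is continuous and its upper right derivative never exceeds $S^\infty(\mu)-S^L(\mu)$. The same bound holds for $F_1-F_0$.

\section{Purcell rate at fixed excitation number}
\label{app:fixed}

Choose $\mu$ with $\mu_{N+1}^\infty<\mu<\omega_c$. For all $k\le N$ we have $F^\infty(\mu)<E_k^\infty-\mu k\le E_k^L-\mu k$. By Eqs.~\eqref{Fshift}, \eqref{tail} and \eqref{images}, $F^L(\mu)\to F^\infty(\mu)$. For large $L$, the sector attaining $F^L(\mu)$ therefore exceeds $N$, and so $\mu_N^L\le\mu$.

Equation~\eqref{Eshift} now shows that $E_k^L\to E_k^\infty$ exponentially fast for $k=N-1,N$. By Eq.~\eqref{forms}, the mean of $H_k^\infty$ in $\Psi_k^L$ tends to the isolated simple eigenvalue $E_k^\infty$. Hence $\Psi_k^L\to\Psi_k^\infty$ and $\zeta_j^L\to\zeta_j^\infty>0$. Equation~\eqref{forms} and the min-max principle also give a constant $\delta\in(0,\mu_1^\infty)$ such that, for large $L$, the rest of the spectrum of $H_{N-1}^L$ lies at least $\delta$ above $E_{N-1}^L$.

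By Eqs.~\eqref{pole} and \eqref{tail}, the component of $a(v_s)\Psi_N$ along $\Psi_{N-1}$ lies between two positive multiples of $e^{-L/2\xi_N}$. The orthogonal component has norm at most
\[
\ip{v_s}{R_{\mu_N-\delta}U}=O\big(e^{-L/2\xi(\mu_N-\delta)}\big),
\]
which is exponentially smaller. This proves both statements made in Sec.~\ref{sec:purcell}.

\section{Derivation of the crossover formula \eqref{cross_G}}
\label{app:scaling}

Let $b_s=\int dz\,v_s(z)(L/2-|z|)$, which does not depend on $L$. At fixed $y>-\pi^2$ we have Eq.~\eqref{q} together with
\begin{equation}
\frac{\ip{u_i}{R_\omega^2u_j}}{L^3}\to-2\lambda_i\lambda_jm^2q'(y),
\qquad
\ip{v_s}{R_\omega u_j}\to\frac{\lambda_j\,m\,b_s}{\cosh(\sqrt y/2)}.
\label{limits}
\end{equation}
The first limit follows by differentiating Eq.~\eqref{q}, which convexity permits. The second follows from Eq.~\eqref{pole}, since the branch-cut term is exponentially small at distance $L/2$. In all three limits, the functions are nonnegative and decreasing in $y$, and their limits are continuous and vanish at infinity. The convergence is therefore uniform on $[y_0,\infty)$ for each $y_0>-\pi^2$.

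Let $\nu_L$ be the spectral measure of the operator $y(\hat\omega)$ in the vector $\sum_j(\lambda_j/\lambda)\sm j\Psi_N$. Its mass is at most one. It is supported in $[y(\mu_N),\infty)$, and $y(\mu_N)\to x^2$. Uniform convergence lets us substitute the limits into Eqs.~\eqref{cloud}, \eqref{sumrule} and \eqref{purcell}:
\begin{align}
\frac{\|a(U)\Psi_N\|^2}{\lambda^4m^2L^2}&=\int q^2\,d\nu_L+o(1),\label{m1}\\
\frac{\|A\|^2}{2\lambda^2m^2L^3}&=-\int q'\,d\nu_L+o(1),\label{m2}\\
\Gamma_N&=\lambda^2m^2\sum_sb_s^2\int\frac{d\nu_L(y)}{\cosh^2(\sqrt y/2)}+o(1).\label{m3}
\end{align}
The first two relations will determine the measure.

Since $\|A\|^2=N+O(1)$, the left-hand side of Eq.~\eqref{m2} tends to $\rho/2=-q'(x^2)/4$.

For Eq.~\eqref{m1} we use Eq.~\eqref{stability}. All the elements $\ip{u_i}{R_{\mu_N}u_j}$ are of order $L$, so $\|e_i-e_j\|^2=O(1/L)$. The Cauchy-Schwarz inequality gives
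\[
\Big\|a(U)\Psi_N-\tfrac12\sum_j\ip{U}{R_{\mu_N}u_j}e_j\Big\|\le\|K^{-1/2}U\|\,\|K^{1/2}(A-\Xi)\|\le\sqrt{S(\mu_N)B}=O(\sqrt L).
\]
Hence $\|a(U)\Psi_N\|=S(\mu_N)/2+O(\sqrt L)$, and the left-hand side of Eq.~\eqref{m1} tends to $q(x^2)^2/4$.

Let $\nu$ be any weak limit point of $\nu_L$ on the half-line with the point at infinity added. It is supported in $[x^2,\infty]$. The two limits just found imply
\begin{equation}
\int\left[\frac{q(y)^2}{q(x^2)^2}-\frac{q'(y)}{q'(x^2)}\right]d\nu(y)=\frac14-\frac14=0 .
\label{zero}
\end{equation}
The Cauchy-Schwarz inequality, applied to the series in Eq.~\eqref{q}, gives $qq''>2q'^2$. So $-q'/q^2$ is strictly decreasing, and the integrand in Eq.~\eqref{zero} is strictly positive for $x^2<y<\infty$. The measure $\nu$ therefore has no mass in that interval. By Eq.~\eqref{m1}, its mass at $x^2$ is $1/4$.

Mass at infinity does not contribute to Eq.~\eqref{m3}. Since the limit point was arbitrary,
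\[
\Gamma_N\to\frac{\lambda^2m^2}{2(1+\cosh x)}\sum_sb_s^2 .
\]
Finally, $\ip{f_1}{v_s}^2=2\pi^2b_s^2L^{-3}[1+o(1)]$, so $N\kappa\to2\pi^2\rho\,\lambda^2m^2\sum_sb_s^2$. Dividing the two limits and inserting Eq.~\eqref{cross_N} gives Eq.~\eqref{cross_G}.

\end{document}
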